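\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defi}{Definition}

\begin{document}

\begin{frontmatter}

\title{Integrable homogeneous potentials with a multiple Darboux point: an elementary proof of rotational invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Combot, a meromorphically integrable planar homogeneous potential of degree $k\neq -2,0,2$ with a multiple Darboux point is radial. We give a short proof, the same for all degrees including $-1$, which needs no differential Galois theory and no higher variational equations. After a weighted dilatation, the return maps along two explicit loops are close to the identity and move points in independent directions, which rules out a first integral. We also recover the classification of integrable real analytic potentials of negative degree, without the Morales-Ramis table.
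\end{abstract}

\end{frontmatter}

\section{Introduction}

This article deals with the Hamiltonians
$$H(p,q)=\tfrac12(p_1^2+p_2^2)+V(q)$$
where $V$ is homogeneous of integer degree $k$. Their integrability is usually tested at Darboux points, with the criteria of Yoshida \cite{Y} and Morales-Ramis \cite{MR}. At a multiple Darboux point these criteria give no obstruction, and this case was settled by Combot \cite{C13}. His proof applies the Morales-Ramis-Sim\'o Theorem \cite{MRS} to the variational equations of all orders. An induction, based on the monodromy of iterated integrals, then shows that only one Taylor series is compatible with integrability. The degree $1$ requires an extra computation with dilogarithms. For the degree $-1$ the induction breaks down, and the result is taken from a separate study \cite{C16}. We know of no other proof, and our purpose is to give a direct one.

We keep the framework of \cite{C13}, which allows algebraic potentials. Let $\mathcal S$ be an algebraic surface with coordinates $(q_1,q_2,w_1,\dots,w_l)$, and let $\Omega\subset\mathcal S$ be a connected open set such that
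\begin{itemize}
\item the projection $(q,w)\mapsto q$ is a local biholomorphism on $\Omega$;
\item $\Omega$ is stable under an action of $\mathbb C^*$ of the form
$$\phi\cdot(q,w)=(\phi^{k_0}q,\phi^{k_1}w_1,\dots,\phi^{k_l}w_l),\qquad k_i\in\mathbb Z,\quad k_0\neq0.$$
\end{itemize}
A \emph{holomorphic homogeneous potential of degree $k$} is a holomorphic function $V$ on $\Omega$ with $V(\phi\cdot(q,w))=\phi^{k_0k}V(q,w)$. Derivatives are taken in the local coordinates $q$. For a disconnected $\Omega$, everything below applies to the component containing the Darboux point.

\begin{defi}
The potential $V$ is \emph{meromorphically integrable} when $H$ has a first integral which is meromorphic on $\mathbb C^2\times\Omega$ and functionally independent of $H$.
\end{defi}

We prove both main results of \cite{C13}. Multiple Darboux points are defined in Section \ref{secmult}.

\begin{thm}\label{main1}
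A meromorphically integrable holomorphic homogeneous potential of degree $k\neq-2,0,2$ which has a multiple Darboux point in $\Omega$ is of the form $V=C(q_1^2+q_2^2)^{k/2}$, with $C$ constant.
\end{thm}

\begin{thm}\label{main2}
Among the real analytic potentials on $\mathbb R^2\setminus\{0\}$ which are homogeneous of degree $k<0$, the meromorphically integrable ones are exactly those of degree $-2$ and the potentials $C(q_1^2+q_2^2)^{k/2}$, $C\in\mathbb R$.
\end{thm}

In Theorem \ref{main2} we have $V=r^kU(\theta)$ with $U$ real analytic and $2\pi$-periodic. Integrability refers to the set $\Omega$ of points $(r\cos\theta,r\sin\theta,r)$ with $r\in\mathbb C^*$ and $|\operatorname{Im}\theta|<\tau$, where $\tau>0$ is arbitrarily small.

Several ingredients are borrowed. The initial form of a first integral is due to Ziglin \cite{Z}. The use of a small parameter along loops in complex time goes back to Kozlov \cite{K}, and the expansion of return maps in iterated integrals is classical, see \cite{F,GMN}. The figure eight period, and the choice of an extremum of $U$ in Theorem \ref{main2}, come from \cite{C13,C16}, and residues at infinity serve as obstructions for the degree $-1$ in \cite{C16}. What we add is a choice of weights which makes all return maps close to the identity, together with a loop around infinity which yields an obstruction in every degree. Another criterion free of Galois theory was given by Shibayama \cite{S}, but it concerns non-degenerate critical points of $U$.

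\medskip
\noindent
The text is organized as follows.
\begin{itemize}
\item Section \ref{sec2} turns a first integral into a function of two variables which is invariant by return maps.
\item Section \ref{sec3} deduces Theorem \ref{main2} from Theorem \ref{main1}.
\item Section \ref{sec4}, which does not use Section \ref{sec3}, proves Theorem \ref{main1}.
\end{itemize}

\section{Return maps and Darboux points}\label{sec2}

\subsection{Initial forms}

We use Ziglin's idea in the following weighted version.

\begin{lem}\label{initial}
Let $f$ be a non-constant meromorphic germ at $0\in\mathbb C^2$, and let $D_\epsilon(x,y)=(\epsilon^ix,\epsilon^jy)$ with $i,j$ positive integers. There is a non-constant quasi-homogeneous rational function $f_0$ with the following properties. Let $T$ be a germ of biholomorphism of $(\mathbb C^2,0)$ with $f\circ T=f$, and put $T^\epsilon=D_\epsilon^{-1}\circ T\circ D_\epsilon$.
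\begin{itemize}
\item[(a)] If $i=j=1$, then $f_0$ is homogeneous and $f_0\circ dT(0)=f_0$.
\item[(b)] If $T^\epsilon(z)=z+\epsilon^eX(z)+o(\epsilon^e)$ for all $z$ as $\epsilon\to0$, with $e>0$, then $df_0\cdot X=0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $f$ as a quotient of two convergent series, and let $f_0$ be the quotient of their parts of lowest weight. For some $d\in\mathbb Z$, the functions $f_\epsilon=\epsilon^{-d}f\circ D_\epsilon$ tend to $f_0$ locally uniformly outside an algebraic curve, and so do their derivatives. If $f_0$ is constant, then $d=0$, and we replace $f$ by $f-f_0$. This makes $d>0$, so the new $f_0$ is not constant.

Now $f_\epsilon\circ T^\epsilon=f_\epsilon$. Letting $\epsilon\to0$ gives (a). In case (b), for generic $z$,
$$0=\epsilon^{-e}\big(f_\epsilon(T^\epsilon(z))-f_\epsilon(z)\big)\longrightarrow df_0(z)\cdot X(z).\qedhere$$
\end{proof}

\subsection{Multiple Darboux points}\label{secmult}

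\begin{defi}
Let $c\in\Omega$ have $q$-coordinates $\bar c=(c_1,c_2)$. It is a \emph{Darboux point} if $\nabla V(c)=k\bar c$. It is \emph{multiple} if, in addition, $\nabla^2V(c)-kI_2$ is singular.
\end{defi}

Polar coordinates are available around any $c\in\Omega$ with $c_1^2+c_2^2\neq0$. After a complex rotation, $\bar c=(r_0,0)$ with $r_0\neq0$. For $\theta$ in a small disc around $0$, let $c(\theta)\in\Omega$ be the point near $c$ lying over $r_0(\cos\theta,\sin\theta)$. The map $(\phi,\theta)\mapsto\phi\cdot c(\theta)$, $\phi\in\mathbb C^*$, is a local biholomorphism into $\Omega$. We pull everything back by this map, so that
$$q=r(\cos\theta,\sin\theta),\qquad r=r_0\phi^{k_0},\qquad V=r^kU(\theta),$$
with $U$ holomorphic near $0$.

\begin{prop}\label{polar}
Let $k\neq0,2$. A multiple Darboux point satisfies $c_1^2+c_2^2\neq0$. A point with $c_1^2+c_2^2\neq0$ is a multiple Darboux point if and only if $U(0)=r_0^{2-k}$ and $U'(0)=U''(0)=0$.
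\end{prop}

\begin{proof}
Let $c$ be a multiple Darboux point and $M=\nabla^2V(c)$. We have $\bar c\neq0$, since otherwise Euler's identity for the second derivatives of $V$ gives $(k-2)M=0$. Euler's identity for the first derivatives gives $M\bar c=k(k-1)\bar c$. Take $v\neq0$ with $Mv=kv$. As $M$ is symmetric and $k(k-1)\neq k$, the vectors $\bar c,v$ form a basis and $\bar c\cdot v=0$. So $\bar c\cdot\bar c\neq0$.

The second assertion follows from $\nabla V(c)=r_0^{k-1}(kU(0),U'(0))$ and from the formula, valid when $U'(0)=0$,
$$\nabla^2V(c)=r_0^{k-2}\operatorname{diag}\big(k(k-1)U(0),\;kU(0)+U''(0)\big).\qedhere$$
\end{proof}

Dividing $V$ by a non-zero constant, and $p$ by its square root, preserves integrability. So we normalize $U(0)=1$ whenever $U(0)\neq0$.

\subsection{Return maps}

Assume $k\neq0$, $U(0)=1$ and $U'(0)=0$. With the radial momentum $p_r$ and the angular momentum $J$, we have
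$$H=\frac{p_r^2}{2}+\frac{J^2}{2r^2}+r^kU(\theta),$$
$$\dot\theta=\frac{J}{r^2},\qquad \dot J=-r^kU'(\theta),\qquad \dot p_r=\frac{J^2}{r^3}-kr^{k-1}U(\theta).$$
On a level $H=h\neq0$, put $p_r=\sqrt{2h}\,s$. The \emph{homothetic orbit} is given by $\theta=J=0$ and $r=R(s)$, where
$$R(s)^k=h(1-s^2),\qquad s\in\mathbb C\setminus\{\pm1\}.$$
Along it, $\partial_rH$ and $\dot s$ do not vanish. Nearby we can therefore solve $H=h$ for $r$ and take $s$ as the independent variable. Put $\eta=|J|^2+|U(\theta)-1|$. The implicit function theorem gives $r=R(s)(1+O(\eta))$, and hence
\begin{equation}\label{reduced}
\frac{d\theta}{ds}=\big(a(s)+O(\eta)\big)J,\qquad \frac{dJ}{ds}=\big(b(s)+O(\eta)\big)U'(\theta),
\end{equation}
uniformly along any fixed path in $\mathbb C\setminus\{\pm1\}$, where
\begin{equation}\label{ab}
a=-\frac{\sqrt{2h}}{k}R^{-k-1},\qquad b=\frac{\sqrt{2h}}{k}R.
\end{equation}
Up to non-zero constant factors, $a$ is $(1-s^2)^{-1-1/k}$ and $b$ is $(1-s^2)^{1/k}$.

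Fix a base point on the homothetic orbit, lying over some $s_0$, and let $N=|k_0k|$. A loop $\gamma$ in $\mathbb C\setminus\{\pm1\}$ based at $s_0$ is called \emph{admissible} if the sum of its winding numbers around $1$ and $-1$ is a multiple of $N$. Since $\phi^{k_0k}$ is proportional to $1-s^2$ on the orbit, such a loop lifts to a closed loop in phase space. Solving \eqref{reduced} along $\gamma$ then defines a germ of biholomorphism $T_\gamma$ of the $(\theta,J)$-plane fixing $0$, the \emph{return map}.

\begin{prop}\label{invariant}
If $V$ is meromorphically integrable, we can choose $h\neq0$ and a base point with $|s_0|>1$ so that some non-constant meromorphic germ $f(\theta,J)$ at $0$ satisfies $f\circ T_\gamma=f$ for all admissible $\gamma$.
\end{prop}

\begin{proof}
Let $F$ be a first integral independent of $H$. As $\Omega$ is connected, $F$ is independent of $H$ on every open set. Near a point with $\theta=J=0$, $H=1$, $s=2$, the functions $(H,s,\theta,J)$ are coordinates. If $\partial_\theta F$ and $\partial_JF$ both vanished identically, then $\dot F=0$ would give $\partial_sF=0$, and $F$ would be a function of $H$. So for generic $(h,s_0)$ near $(1,2)$, the germ $f=F(h,s_0,\cdot,\cdot)$ is well defined and non-constant. It is invariant by $T_\gamma$ because $F$ is single-valued and constant along trajectories.
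\end{proof}

\subsection{Motivations}

The relation of Maciejewski and Przybylska \cite{MP} involves the sum of the numbers $1/(\lambda-k)$, where $\lambda$ is the non-trivial Hessian eigenvalue at a Darboux point. It makes no sense when a Darboux point is multiple. Theorem \ref{main1} disposes of that case, and the classification algorithm of \cite{BCS} relies on it for this reason. The other application is Theorem \ref{main2}.

\section{Theorem \ref{main2} follows from Theorem \ref{main1}}\label{sec3}

The reduction is that of \cite{C13}, except that we replace the inspection of the Morales-Ramis table by a direct argument. The fact proved by this argument is known \cite{Y,MR}, and the product of solutions used in it is a classical device, see \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{main2}]
If $k=-2$, then $J^2/2+U(\theta)$ is a first integral, and if $U$ is constant, so is $J$. Conversely, let $V\neq0$ be integrable with $k<0$, $k\neq-2$. Rotate so that $|U|$ attains its maximum on $\mathbb R$ at $0$, and normalize $U(0)=1$. Then $U'(0)=0$ and $\mu=U''(0)\leq0$. If $\mu=0$, the point $r=1$, $\theta=0$ is a multiple Darboux point by Proposition \ref{polar}, and Theorem \ref{main1} applies. It remains to exclude $\mu<0$.

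Linearizing \eqref{reduced} and eliminating $J$ gives
\begin{equation}\label{linear}
(1-s^2)\theta''-2\Big(1+\frac1k\Big)s\,\theta'+\frac{2\mu}{k^2}\,\theta=0.
\end{equation}
By Proposition \ref{invariant} and Lemma \ref{initial}(a), the monodromy of \eqref{linear} along admissible loops preserves a non-constant homogeneous rational function on the space of solutions. So it permutes the lines of zeros and poles of this function. Admissible loops form a subgroup of finite index, so the whole monodromy group permutes a finite non-empty set of lines $\mathbb C\theta_1,\dots,\mathbb C\theta_m$. Put
$$\Theta=\theta_1\cdots\theta_m\ \text{ if } k\leq-3,\qquad \Theta=\theta_1'\cdots\theta_m'\ \text{ if } k=-1.$$
Non-zero constants do not solve \eqref{linear}, so $\Theta\not\equiv0$.

The exponents of \eqref{linear} at $s=\pm1$ are $0$ and $-1/k>0$. The local monodromies thus have roots of unity as eigenvalues, and they multiply $\Theta$ by roots of unity. So some positive power of $\Theta$ is single-valued on $\mathbb C\setminus\{\pm1\}$. The solutions are bounded near $\pm1$, and for $k=-1$ their derivatives grow at most logarithmically. This power of $\Theta$ is therefore entire.

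At infinity, the solutions behave like $s^\sigma$, possibly with a logarithmic factor, where
$$\sigma^2+\Big(1+\frac2k\Big)\sigma-\frac{2\mu}{k^2}=0.$$
The product of the two roots is positive. For $k\leq-3$ their sum is negative, so $\operatorname{Re}\sigma<0$. For $k=-1$ their sum is $1$, so $\operatorname{Re}\sigma<1$. In both cases $\Theta$ tends to $0$ at infinity, which contradicts Liouville's theorem.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec4}

Let $V$ satisfy the hypotheses of Theorem \ref{main1}. By Proposition \ref{polar}, we may take $U(0)=1$ and $U'(0)=U''(0)=0$. We assume that $U$ is not constant and look for a contradiction. Thus
$$U'(\theta)=\nu\theta^n+O(\theta^{n+1}),\qquad \nu\neq0,\quad n\geq2.$$
Let $h,s_0,f$ be given by Proposition \ref{invariant}.

\subsection{Reduction by weighted dilatation}

We choose the weights so that $J^2$ and $U(\theta)-1$ have the same size. Put
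$$(\theta,J)=D_\epsilon(x,y)=(\epsilon^2x,\epsilon^{n+1}y),\qquad \delta=\epsilon^{n-1},\qquad u(x)=\epsilon^{-2n}U'(\epsilon^2x).$$
As $\epsilon\to0$, we have $\delta\to0$, because $n\geq2$, and $u(x)\to\nu x^n$ locally uniformly.

\begin{lem}\label{expansion}
Let $\gamma$ be admissible, and let $A,B$ be the primitives of $a,b$ along $\gamma$ which vanish at its starting point. Then $T_\gamma^\epsilon=D_\epsilon^{-1}\circ T_\gamma\circ D_\epsilon$ satisfies
$$T_\gamma^\epsilon\begin{pmatrix}x\\y\end{pmatrix}=\begin{pmatrix}x\\y\end{pmatrix}
+\delta\begin{pmatrix}y\int_\gamma a\,ds\\[2pt] u(x)\int_\gamma b\,ds\end{pmatrix}
+\delta^2\begin{pmatrix}u(x)\int_\gamma Ba\,ds\\[2pt] y\,u'(x)\int_\gamma Ab\,ds\end{pmatrix}+O(\delta^3).$$
\end{lem}

\begin{proof}
On bounded sets of the rescaled variables, $\eta=O(\epsilon^{2n+2})=O(\delta^2)$. By \eqref{reduced}, the rescaled solution $(\xi(s),\zeta(s))$ starting from $(x,y)$ satisfies
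$$\xi'=\delta\,a\,\zeta+O(\delta^3),\qquad \zeta'=\delta\,b\,u(\xi)+O(\delta^3).$$
For small $\epsilon$, it thus exists along all of $\gamma$ and stays within $O(\delta)$ of $(x,y)$. One integration gives
$$\xi=x+\delta Ay+O(\delta^2),\qquad \zeta=y+\delta Bu(x)+O(\delta^2).$$
Substituting this in the right-hand sides and integrating again gives the formula.
\end{proof}

\subsection{A lemma about periods}

The hypothesis $k\neq\pm2$ is used here in the form: \emph{$2/k$ is not an odd integer}.

\begin{lem}\label{periods}
There are admissible loops $\gamma_1,\gamma_2$ such that
$$\int_{\gamma_1}a\,ds=\int_{\gamma_1}b\,ds=0,\qquad \kappa:=\int_{\gamma_1}Ab\,ds=-\int_{\gamma_1}Ba\,ds\neq0,$$
$$(\omega,\rho):=\Big(\int_{\gamma_2}a\,ds,\ \int_{\gamma_2}b\,ds\Big)\neq(0,0).$$
\end{lem}

\begin{proof}
Let $\gamma_1$ run $N$ times counter-clockwise along the circle $|s|=|s_0|$. For $|s|>1$, \eqref{ab} gives
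$$a=a_0s^{-2-2/k}(1+\cdots),\qquad b=b_0s^{2/k}(1+\cdots),\qquad a_0b_0\neq0,$$
where the dots are convergent series in $s^{-2}$ without constant term. No exponent equals $-1$, so termwise integration produces no logarithm. Since $2N/k\in\mathbb Z$, the primitives return to their initial values along $\gamma_1$, and the two periods vanish. Moreover
$$Ab=\mathrm{const}\cdot b-\frac{a_0b_0}{1+2/k}\,\frac1s\,(1+\cdots),\qquad\text{so}\qquad \kappa=-2\pi iN\frac{a_0b_0}{1+2/k}\neq0.$$
Finally $\int_{\gamma_1}(Ab+Ba)\,ds=0$, because $AB$ vanishes at both ends.

Next, consider the figure eight which starts from $0$, turns counter-clockwise around $1$, and then clockwise around $-1$. Let $I(\beta)$ be the integral of $(1-s^2)^\beta$ along it, starting with the value $1$. For $\beta>-1$ we can flatten the path onto $[-1,1]$, and Euler's beta integral and reflection formula give
$$I(\beta)=(1-e^{2\pi i\beta})\int_{-1}^1(1-s^2)^\beta ds=\frac{2i\pi^{3/2}e^{i\pi\beta}}{\Gamma(-\beta)\,\Gamma(\beta+3/2)}.$$
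The two outer members are entire in $\beta$, so they agree for all $\beta$. The exponents $-1-1/k$ and $1/k$ of $a$ and $b$ add up to $-1$, so one of them, say $\beta$, is negative. As $\beta+3/2\notin\mathbb Z$, we get $I(\beta)\neq0$. Let $\gamma_2$ be this figure eight, joined to $s_0$ by a path run there and back. Its winding numbers add up to $0$, so it is admissible and the two passages along the joining path cancel.
\end{proof}

\subsection{The rigidity argument}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{expansion} and \ref{periods}, for $z=(x,y)$,
\begin{align*}
T_{\gamma_1}^\epsilon(z)&=z+\delta^2\kappa\nu\,X_1(z)+o(\delta^2), & X_1&=(-x^n,\;nx^{n-1}y),\\
T_{\gamma_2}^\epsilon(z)&=z+\delta\,X_2(z)+o(\delta), & X_2&=(\omega y,\;\rho\nu x^n).
\end{align*}
Both return maps preserve $f$. Lemma \ref{initial}(b) thus gives a non-constant rational function $f_0$ with $df_0\cdot X_1=df_0\cdot X_2=0$. But
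$$\det(X_1,X_2)=-\rho\nu\,x^{2n}-n\omega\,x^{n-1}y^2$$
is not identically zero, since $(\omega,\rho)\neq(0,0)$. Hence $df_0=0$, a contradiction.

So $U$ is constant, and $V=C(q_1^2+q_2^2)^{k/2}$ near $c$. This extends to the connected set $\Omega$ by analytic continuation.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{main1} uses only the first non-zero Taylor coefficient of $U'$, one residue and one beta integral. Of the degree, it uses only that $k_0k$ is a non-zero integer and that $2/k$ is not an odd integer. So it applies unchanged to potentials of rational degree $k$ under these two conditions. When $2/k$ is odd, a logarithm appears at infinity and the proof of Lemma \ref{periods} fails, as it must for $k=-2$. We make no claim about these degrees, nor about higher dimensions.

\end{document}
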